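\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\allowdisplaybreaks

\title{Infinitely many positive solutions to fractional nonlinear\\ Schr\"odinger equations without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive solutions of $(-\Delta)^su+V(x)u=u^p$ in $\R^N$, where $N\ge2$, $p$ is subcritical and
\[
V(x)=V_0+\frac a{|x|^m}+o\Big(\frac1{|x|^m}\Big)\qquad\text{as }|x|\to\infty,\qquad a>0 .
\]
For $0<s<1$, Wang and Zhao found infinitely many solutions when $V$ is radial and $m$ is not too small, and conjectured the same for all such $V$ with $0<m<N+2s$. We prove this for all $N$, $p$ and $m$, with no symmetry, provided that the expansion can be differentiated once or that its remainder is $o(|x|^{-m-1})$. For radial $V$ no such proviso is needed. A second, topological argument uses only the size of $V-V_0$. For $s=1$ it proves the conjecture of Wei and Yan in every dimension $N\ge2$.
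\end{abstract}

\section{Introduction and main results}

A function $\psi=e^{i\lambda t}u(x)$ with $u>0$ is a standing wave of the equation
$i\psi_t=(-\Delta)^s\psi+\widetilde V\psi-|\psi|^{p-1}\psi$ when its profile solves
\begin{equation}\label{P}
(-\Delta)^su+V(x)u=u^p,\qquad u>0,\qquad u\in H^{2s}(\R^N),
\end{equation}
with $V=\widetilde V+\lambda$. Throughout, $N\ge2$, $0<s\le1$, $1<p<\frac{N+2s}{N-2s}$ (any $p>1$ if $N=2s$), and $V$ is bounded and measurable with $\inf V>0$. We write $\alpha=N+2s$. The model potentials satisfy
\begin{equation}\label{V}
V(x)=V_0+\frac a{|x|^m}+\mathcal R(x),\qquad \mathcal R(x)=o(|x|^{-m})\ \text{ as }|x|\to\infty,\qquad V_0,a,m>0 .
\end{equation}

For $s=1$, Wei and Yan \cite{WY} obtained infinitely many solutions when $V$ is radial, $m>1$ and $\mathcal R=O(|x|^{-m-\sigma})$ for some $\sigma>0$. They conjectured that the symmetry can be dropped. Under the restrictions $\min\{1,\frac{p-1}2\}m>2$ and $\sigma>2$, this was proved by del Pino, Wei and Yao \cite{DWY} for $N=2$, and recently by He, Liu, Wang and Wu \cite{HLWW} for $N\ge3$. Other results without symmetry require that $V-V_0$ be small \cite{CPS,AW}, that $N=2$ \cite{DS}, or that $V$ be exponentially close to a radial function at infinity \cite{MP}.

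For $0<s<1$, the reduction method was developed by D\'avila, del Pino and Wei \cite{DDW}. Wang and Zhao \cite{WZ} proved that \eqref{P} has infinitely many non-radial solutions, of unbounded energy, if $V$ is radial, \eqref{V} holds and
\begin{equation}\label{old}
\alpha\Big[1-(p-1)N-2ps+\max\Big\{s,p-\frac N2\Big\}\Big]<m<\alpha;
\end{equation}
see also \cite{LPY}. They conjectured that \eqref{V} with $0<m<\alpha$ is enough for the existence of infinitely many solutions. Ao, Wei and Yang \cite{AWY} removed the symmetry for $N=2$ and $\mathcal R=O(|x|^{-m-\sigma})$, under restrictions on $p,m,\sigma,s$.

Our first result covers all the exponents and dimensions of the conjecture.

\medskip\noindent\textbf{Assumption $\mathcal V$.} For large $|x|$ we have $\mathcal R=\mathcal R_1+\mathcal R_2$, where $\mathcal R_1$ is $C^1$ and
\[
\nabla\mathcal R_1(x)=o(|x|^{-m-1}),\qquad \mathcal R_2(x)=o(|x|^{-m-1}).
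\]

\begin{theorem}\label{t1}
Let $0<s<1$ and let \eqref{V} hold with $0<m<N+2s$. Suppose that either
\begin{itemize}
\item[(i)] Assumption $\mathcal V$ holds, or
\item[(ii)] $V$ is radial.
\end{itemize}
Then \eqref{P} has a sequence of non-radial solutions whose energies tend to infinity.
\end{theorem}

Case (ii) is the theorem of \cite{WZ} without the lower bound in \eqref{old}. Case (i) involves no symmetry.

Our second result needs no expansion of $V$. It refers to the limit equation
\begin{equation}\label{lim}
(-\Delta)^sw+w=w^p,\qquad w>0,\qquad w\in H^s(\R^N).
\end{equation}

\begin{theorem}\label{t2}
Let $V_0>0$. Problem \eqref{P} has infinitely many solutions, with pairwise different energies, in each of the following cases, where the limits are taken as $|x|\to\infty$.
\begin{itemize}
\item[(i)] $s=1$, $\ e^{\epsilon|x|}(V-V_0)\to+\infty$ for every $\epsilon>0$, and $\frac{|x|}{\log|x|}(V-V_0)\to0$.
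\item[(ii)] $0<s<1$, $\ |x|^\alpha(V-V_0)\to+\infty$, $\ |x|^{\frac\alpha{\alpha+1}}(V-V_0)\to0$, and the solution of \eqref{lim} is unique up to translations.
\end{itemize}
\end{theorem}

\begin{corollary}
The conjecture of Wei and Yan is true for all $N\ge2$ and all subcritical $p$. More generally, for $s=1$ it suffices that \eqref{V} hold with $m\ge1$.
\end{corollary}

\begin{remark}
The conjecture of \cite{WZ}, read literally, is not completely settled here. If $0<s<1$, $V$ is not radial and we know only that $\mathcal R=o(|x|^{-m})$, we obtain it for $\frac\alpha{\alpha+1}<m<\alpha$, conditionally on uniqueness for \eqref{lim}. Uniqueness is known among solutions of Morse index one \cite{FLS}. To our knowledge it is open among all positive solutions when $N\ge2$. Theorems \ref{t1} and \ref{t2}(i) are unconditional.
\end{remark}

We now describe the proofs. Let $w$ be the radial ground state of \eqref{lim}, let $w_y=w(\cdot-y)$, and let $A=(\frac12-\frac1{p+1})\int w^{p+1}$ be its energy. By scaling we assume from now on that $V_0=1$. Theorem \ref{t1} follows from a more precise statement.

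\begin{theorem}\label{t3}
Under the hypotheses of Theorem \ref{t1}, for every large integer $k$ problem \eqref{P} has a non-radial solution
\[
u_k=\sum_{j=1}^kw_{q_j}+\varphi_k,\qquad \|\varphi_k\|_\infty\to0,
\]
of energy $k(A+o(1))$. The points $q_j$ lie within $o(r)$ of the vertices of a regular $k$-gon centred at the origin, of radius $r\asymp k^{\alpha/(\alpha-m)}$.
\end{theorem}

As in \cite{DWY,HLWW}, we perturb a polygon and let it rotate. For small $m$, the usual expansion of the force on one bump has errors much larger than the force exerted by $V$. We use instead an exact identity of Pohozaev type, in which the errors cancel in pairs. It controls the first derivative of the reduced energy in a discrete $W^{-1,\infty}$ norm, and a Lipschitz extension argument shows that this is sufficient.

For Theorem \ref{t2} we take $k$ prime and show that the sums of $k$ bumps placed on circles form a cycle which links modulo $k$. The topological input is a theorem of F.~Cohen on configuration spaces, familiar from equipartition problems \cite{BLZ}. We obtain a Palais--Smale sequence at a level slightly above $kA$. Compactness can be lost only in multiples of $A$, so a solution remains.

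Section \ref{s2} collects preliminary facts. Sections \ref{s3} and \ref{s4} contain the ansatz and the linear theory. Theorem \ref{t3} is proved in Section \ref{s5} and Theorem \ref{t2} in Section \ref{s6}. The expansion of the reduced energy is carried out in Section \ref{s7}.

\medskip\noindent\textbf{Notations.} The positive constants $c,C$ do not depend on $k$. We write $x=(x',x'')\in\R^2\times\R^{N-2}$ and $Q=V-1$.

\section{Preliminaries}\label{s2}

We give $H^s(\R^N)$ the scalar product $\langle u,v\rangle=\int(-\Delta)^{s/2}u\,(-\Delta)^{s/2}v+uv$, with norm $\|\cdot\|$, and set
\[
J_\infty(u)=\frac12\|u\|^2-\frac1{p+1}\int u_+^{p+1},\qquad J(u)=J_\infty(u)+\frac12\int Qu^2 .
\]
By subcritical regularity and the maximum principle, the nonzero critical points of $J$ solve \eqref{P}.

The following facts are classical for $s=1$ and are proved in \cite[Section 3 and Appendix C]{FLS} for $s<1$. The ground state $w$ is smooth and strictly decreasing in $|x|$, and $|\nabla w|\le Cw$. It is comparable to $(1+|x|)^{-\alpha}$ if $s<1$, and to $(1+|x|)^{-(N-1)/2}e^{-|x|}$ if $s=1$. The form $J_\infty''(w)$ has Morse index one, and its kernel is spanned by $\partial_1w,\dots,\partial_Nw$. Consequently, for some $c_1,C_1>0$,
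\begin{equation}\label{coer}
J_\infty''(w)[\psi,\psi]+C_1\big(\langle\psi,w\rangle^2+|\langle\psi,\nabla w\rangle|^2\big)\ge c_1\|\psi\|^2\qquad(\psi\in H^s).
\end{equation}
Since $w^{p-1}$ is bounded and Lipschitz, a bootstrap in the equation for $\nabla w$ gives $w\in H^{2+2s}$.

For $s<1$ and $\lambda>0$, let $G_\lambda$ be the kernel of $((-\Delta)^s+\lambda)^{-1}$, and let $G=G_1$. This kernel is positive, $\int G_\lambda=1/\lambda$, and $|x|^\alpha G_\lambda(x)$ has a positive limit at infinity \cite[Lemma C.1]{FLS}. For $\lambda=1$ we call this limit $\kappa$.

\begin{lemma}\label{kernel}
Let $0<s<1$.
\begin{itemize}
\item[(a)] $|x||\nabla G|\in L^1$, and $\nabla G=\nabla(\kappa|x|^{-\alpha})+o(|x|^{-\alpha-1})$ at infinity.
\item[(b)] If $V\ge v_0>0$, then $T_V=((-\Delta)^s+V)^{-1}$ is defined on $L^\infty$, and $|T_Vf|\le G_{v_0}*|f|$.
\item[(c)] If $\varphi,f\in L^\infty$ and $|\varphi|\le G_\lambda*(\frac\lambda2|\varphi|+f)$, then $|\varphi|\le G_{\lambda/2}*f$.
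\end{itemize}
\end{lemma}

\begin{proof}
By subordination $G$ is a mixture of Gaussians, hence a convex decreasing function of $|x|^2$. Convexity gives $|x||\nabla G(x)|\le CG(x/2)$, and it allows us to differentiate the asymptotics of $G$. For (b), write $T_V=\sum_{n\ge0}T_\Lambda((\Lambda-V)T_\Lambda)^n$ with $\Lambda=\sup V$, and compare with the same series for the constant $v_0$. Part (c) follows by iteration.
\end{proof}

The next lemma is a local form of the critical point theorem for functions which are quadratic at infinity, cf.\ \cite{CZ}.

\begin{lemma}\label{saddle}
Let $(E,|\cdot|)$ be a finite-dimensional normed space, $B$ a nondegenerate symmetric bilinear form on $E$, and $U\subset E$ a compact convex set. Let $\Psi$ be $C^1$ near $SO(N)\times U$, with $|\partial_\xi\Psi(g,\xi)[\zeta]|\le\vartheta|\zeta|$ on $SO(N)\times U$. Assume that
\[
U_0=\{\xi\in E:\ |B(\xi,\zeta)|\le\vartheta|\zeta|\text{ for all }\zeta\in E\}
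\]
lies in the interior of $U$. Then $\frac12B(\xi,\xi)+\Psi(g,\xi)$ has a critical point in $SO(N)\times U_0$.
\end{lemma}

\begin{proof}
The function $\min_{\zeta\in U}\{\Psi(g,\zeta)+\vartheta|\xi-\zeta|\}$ extends $\Psi$ continuously to $SO(N)\times E$, and it is $\vartheta$-Lipschitz in $\xi$. Mollifying on the group $SO(N)\times E$, we get smooth functions $\Psi_n$, again $\vartheta$-Lipschitz in $\xi$, which converge to $\Psi$ in $C^1$ on the compact set $SO(N)\times U_0$.

Each $f_n=\frac12B+\Psi_n$ satisfies the Palais--Smale condition. Split $E=E^+\oplus E^-$ into a positive and a negative subspace for $B$. Then $f_n$ is bounded below on $SO(N)\times E^+$ and tends to $-\infty$ along $\{I\}\times E^-$. Consider a continuous map from a ball of $E^-$ into $SO(N)\times E$ which equals $\xi\mapsto(I,\xi)$ on the boundary. By Brouwer's degree, its image meets $SO(N)\times E^+$. The minimax principle therefore gives a critical point of $f_n$; if $E^-=0$ we take a minimum. This point lies in $SO(N)\times U_0$, and we let $n\to\infty$.
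\end{proof}

\section{Ansatz}\label{s3}

In Sections \ref{s3}--\ref{s5} and \ref{s7} we assume the hypotheses of Theorem \ref{t1}. Write $V=V_1+V_2$, where $V_1$ is $C^1$, $\inf V_1>0$, and $V_1=1+a|x|^{-m}+\mathcal R_1$ for large $|x|$. In case (ii) we take $\mathcal R_1=0$. Thus
\[
V_2=o(|x|^{-m-1})\ \text{ in case (i)},\qquad V_2=o(|x|^{-m})\ \text{ in case (ii)}.
\]
For $0\le t\le1$ put $V^t=V_1+tV_2=1+Q^t$, and let $J^t$ be the corresponding energy. Fix $v_0>0$ with $V^t\ge v_0$.

Let $b=\int w^2$, $M=\int w^p$, $S_\alpha=\sum_{n\ge1}n^{-\alpha}$ and $h=2\pi/k$. We define the radius $r$, the spacing $d=rh$ and the energy scale $\varepsilon$ by
\begin{equation}\label{bal}
\varepsilon=\tfrac12mab\,r^{-m}=\alpha\kappa M^2S_\alpha\,d^{-\alpha}.
\end{equation}
Then $r\asymp k^{\alpha/(\alpha-m)}$ and $d\asymp k^{m/(\alpha-m)}\to\infty$.

For a sequence $\xi=(\xi_j)_{j\in\Z/k\Z}$ in $\R^N$, set $D_n\xi_j=(\xi_{j+n}-\xi_j)/(nh)$, $D=D_1$, and
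\[
\|\xi\|_*=\max_j|\xi_j|+\max_j|D\xi_j|,\qquad \|\xi\|_{**}=h\sum_j\big(|\xi_j|+|D\xi_j|\big).
\]
Note that $D_n\xi_j$ is the average of $D\xi_j,\dots,D\xi_{j+n-1}$. Let $e_j=(\cos jh,\sin jh,0)$. The admissible configurations are $q=r\gamma$, where $\gamma$ belongs to
\[
\Gamma=\{\gamma:\ \|\gamma-ge\|_*<\tfrac14\text{ for some }g\in O(N)\}.
\]
If $|i-j|$ denotes the cyclic distance, they satisfy
\begin{equation}\label{sep}
\tfrac34r\le|q_j|\le\tfrac54r,\qquad \tfrac13d|i-j|\le|q_i-q_j|\le2d|i-j| .
\end{equation}
In these sections $o(1)$ refers to $k\to\infty$, uniformly in $\gamma\in\Gamma$, in $t$ and in the indices.

Put $W_j=w_{q_j}$ and $W=\sum_jW_j$. By \eqref{sep},
\begin{align}
W(x)&\le W_j(x)+Cd^{-\alpha}&&\text{if $q_j$ is the centre nearest to $x$},\label{W1}\\
W(x)&\le Ckr^{-\alpha}=o(\varepsilon)&&\text{if }|x|\le r/2.\label{W2}
\end{align}
Hence $W\le C$, and the error $\mathcal E=W^p-\sum_jW_j^p-Q^tW$ satisfies $\|\mathcal E\|_\infty=o(1)$.

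Fix a nonzero, radial, nonincreasing function $z\in C_c^\infty(B_1)$, and let $Z_j=\nabla z(\cdot-q_j)$. The matrix $\int\nabla z\otimes\nabla w$ is a positive multiple of the identity. We first look for a function $u$ and vectors $c_j\in\R^N$ such that
\begin{equation}\label{proj}
u=T_{V^t}\Big(u_+^p+\sum_jc_j\cdot Z_j\Big),\qquad \int uZ_j=0\quad\text{for all }j.
\end{equation}
We impose the constraint on $u$, not on $u-W$, because this leads to the exact formula \eqref{grad} below.

\section{Linearized theory}\label{s4}

\begin{lemma}\label{lin}
Let $\omega=1$ or $\omega=1+r/(1+|x|)$. There is $\epsilon_0>0$ such that the following holds for large $k$. If $\|U-W\|_\infty\le\epsilon_0$, and $\varphi,f\in L^\infty$ satisfy
\begin{equation}\label{L}
\varphi=T_{V^t}\Big(pU_+^{p-1}\varphi+f+\sum_jc_j\cdot Z_j\Big),
\end{equation}
then
\[
\|\varphi/\omega\|_\infty+\max_j|c_j|\le C\Big(\|f/\omega\|_\infty+\max_j\Big|\int\varphi Z_j\Big|\Big).
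\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $k\to\infty$ and $\|U-W\|_\infty\to0$ along which the left side equals $1$ and the bracket on the right tends to $0$. We have $\varphi=G*\tilde f$, where
\[
\tilde f=(pU_+^{p-1}-Q^t)\varphi+f+\sum_jc_j\cdot Z_j,\qquad|\tilde f|\le C\omega .
\]
Choose any $j=j(k)$. On $B_{r/8}(q_j)$, the region $|x|\le r/2$ contributes $O(r^{N-\alpha})=o(1)$ to this convolution. Outside that region $\tilde f$ is bounded. Along a subsequence, therefore, $c_j\to\bar c$, and $\varphi(\cdot+q_j)$ converges locally uniformly to a bounded function $\bar\varphi$ with
\[
\bar\varphi=G*(pw^{p-1}\bar\varphi+\bar c\cdot\nabla z),\qquad\int\bar\varphi\,\nabla z=0.
\]
Lemma \ref{kernel}(c) gives $|\bar\varphi|\le Cw$, so $\bar\varphi\in H^{2s}$. Testing with $\nabla w$ gives $\bar c=0$, and nondegeneracy then gives $\bar\varphi=0$.

Thus $\max|c_j|\to0$, and $\varphi\to0$ uniformly on $\bigcup_jB_R(q_j)$ for each fixed $R$. By \eqref{W1}, the argument of $T_{V^t}$ in \eqref{L} is $o(1)\omega$. Since $G_{v_0}*\omega\le C\omega$, we get $\|\varphi/\omega\|_\infty\to0$, a contradiction.
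\end{proof}

If $U$ tends to $0$ at infinity, the map $\varphi\mapsto T_{V^t}(U_+^{p-1}\varphi)$ is compact on $L^\infty$ and on $L^2\cap L^\infty$. By the Fredholm alternative, \eqref{L} with prescribed values of $\int\varphi Z_j$ is then uniquely solvable for $(\varphi,c)$ in either space.

We turn to the finite-dimensional problem. Put $f_\beta(v)=|v|^{-\beta}/\beta$ and $\mu_n=n^{-\alpha}/S_\alpha$. Since $\alpha>2$,
\begin{equation}\label{mu}
\sum_n\mu_n=1,\qquad\sum_nn\mu_n<\infty,\qquad\mu_1>6/\pi^2>\tfrac12 .
\end{equation}
The leading part of the reduced energy will be
\[
\Phi(\gamma)=h\sum_j\Big[f_m(\gamma_j)-\sum_{1\le n<k/2}\mu_nf_\alpha(D_n\gamma_j)\Big].
\]
Let $B=\Phi''(e)$, and let $E$ be the space of all $\xi$ such that $\sum_j\xi_j\cdot\Theta e_j=0$ for every skew-symmetric matrix $\Theta$.

\begin{lemma}\label{model}
For $k$ large and $\|\xi\|_*<\frac14$,
\begin{equation}\label{taylor}
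|\Phi'(e+\xi)[\zeta]-B(\xi,\zeta)|\le C(h+\|\xi\|_*^2)\|\zeta\|_{**}.
\end{equation}
Moreover, for all $\xi\in E$,
\begin{equation}\label{inv}
\|\xi\|_*\le C\sup\{B(\xi,\zeta):\ \zeta\in E,\ \|\zeta\|_{**}\le1\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla f_m(e_j)=-e_j$, and $\nabla f_\alpha(D_ne_j)=-De_{j+i}+O(nh)$ for $0\le i<n$. By \eqref{mu} and summation by parts,
\[
\Phi'(e)[\zeta]=h\sum_j(De_j\cdot D\zeta_j-e_j\cdot\zeta_j)+O(h)\|\zeta\|_{**}=O(h)\|\zeta\|_{**}.
\]
By \eqref{sep}, the arguments of $f_m$ and $f_\alpha$ stay away from $0$. Taylor's formula now gives \eqref{taylor}.

Suppose that \eqref{inv} fails. Then there are $k\to\infty$ and $\xi\in E$, with $\|\xi\|_*=1$, for which the supremum tends to $0$. Differentiating the identity $\Phi'(\gamma)[\Theta\gamma]=0$ gives $B(\xi,\Theta e)=-\Phi'(e)[\Theta\xi]=O(h|\Theta|)$. The orthogonal projection onto the space $\{\Theta e\}$ is bounded in $\|\cdot\|_{**}$, uniformly in $k$. Hence
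\begin{equation}\label{small}
|B(\xi,\zeta)|\le o(1)\|\zeta\|_{**}\qquad\text{for all }\zeta .
\end{equation}

Along a subsequence, the piecewise linear interpolants of $\xi$ converge uniformly, and weakly-$*$ in $W^{1,\infty}(\R/2\pi\Z)$, to some $\bar\xi$. For each fixed $n$, the step functions $D_n\xi$ converge weakly-$*$ to $\bar\xi'$. Test \eqref{small} with samples of smooth functions. We find that $\bar\xi$ lies in the kernel of the second variation of $\int_0^{2\pi}f_m(\gamma)-f_\alpha(\gamma')$ at the circle $e(\theta)=(\cos\theta,\sin\theta,0)$. On the field $xe+ye'+(0,0,v)$, this second variation equals
\[
\int_0^{2\pi}x'^2+(m-\alpha)x^2-2\alpha xy'-(\alpha+1)y'^2+|v'|^2-|v|^2 .
\]
On the $\ell$-th Fourier mode of $(x,y)$ its determinant is
\[
-\ell^2\big[(\alpha+1)(\ell^2+m)-\alpha\big],
\]
which is nonzero for $\ell\ne0$. Since $m\ne\alpha$, the kernel is given by $x=0$, $y$ constant and $v''+v=0$. These are exactly the fields $\Theta e$. But $\bar\xi$ is orthogonal to them, so $\bar\xi=0$ and $\max|\xi_j|\to0$.

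It remains to show that $\max|D\xi_j|\to0$. We can write
\[
B(\xi,\zeta)=h\sum_j\nabla^2f_m(e_j)\xi_j\cdot\zeta_j-h\sum_j\sigma_j\cdot D\zeta_j,
\]
where, by \eqref{mu},
\begin{equation}\label{sigma}
\sigma_j=\nabla^2f_\alpha(De_j)\sum_{1\le n<k/2}\frac{\mu_n}n\sum_{i=0}^{n-1}D_n\xi_{j-i}+O(h).
\end{equation}
In \eqref{small}, take $\zeta$ equal to a fixed unit vector on an arc of indices and to $0$ elsewhere. This gives $\max_{i,j}|\sigma_i-\sigma_j|\to0$. Also $h\sum_j\sigma_j\to0$, because $\bar\xi'=0$. Hence $\max|\sigma_j|\to0$. The matrices $\nabla^2f_\alpha(De_j)$ have uniformly bounded inverses. At an index where $|D\xi_j|$ is largest, \eqref{sigma} therefore gives $(2\mu_1-1)\max|D\xi_j|\to0$. By \eqref{mu}, this contradicts $\|\xi\|_*=1$.
\end{proof}

\section{The variational reduction and the proof of Theorem \ref{t3}}\label{s5}

\begin{proposition}\label{red}
There is $\epsilon_1>0$ such that, for large $k$, problem \eqref{proj} has exactly one solution with $\|u-W\|_\infty\le\epsilon_1$. It satisfies
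\begin{equation}\label{ubound}
\|u-W\|_\infty+\max_j|c_j|=o(1),\qquad|u|\le CW .
\end{equation}
The map $(q,t)\mapsto(u,c)\in(H^{2s}\cap L^\infty)\times\R^{kN}$ is $C^1$.
\end{proposition}

\begin{proof}
For $\varphi=u-W$, problem \eqref{proj} is \eqref{L} with $U=W$ and
\[
f=\mathcal E+\mathcal N(\varphi),\qquad\mathcal N(\varphi)=(W+\varphi)_+^p-W^p-pW^{p-1}\varphi,\qquad\int\varphi Z_j=-\int WZ_j=o(1).
\]
On the ball $\|\varphi\|_\infty\le\epsilon_1$, the map $\mathcal N$ has Lipschitz constant at most $C\epsilon_1^{\min\{1,p-1\}}$. Lemma \ref{lin} with $\omega=1$ and the contraction principle give existence, uniqueness and the first estimate.

By \eqref{W1}, there is a fixed $R$ such that $u_+^{p-1}\le v_0/2$ outside $\bigcup_jB_R(q_j)$. Lemma \ref{kernel}(b),(c) then give $|u|\le C\sum_jG_{v_0/2}*1_{B_R(q_j)}\le CW$. In particular $u\in L^2$. The implicit function theorem in $L^2\cap L^\infty$, with Lemma \ref{lin} for $U=u$, gives the last assertion.
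\end{proof}

Define $F^t(q)=J^t(u)$. Its variation is $\frac12\int\delta V^t\,u^2+\sum_j\int(c_j\cdot Z_j)\,\delta u$. Differentiating the constraints in \eqref{proj}, we obtain
\begin{equation}\label{grad}
\nabla_{q_j}F^t=\int u\,\nabla(c_j\cdot Z_j),\qquad\partial_tF^t=\frac12\int V_2u^2 .
\end{equation}
The matrix $\int u\nabla Z_j$ tends to the invertible matrix $\int w\nabla^2z$. At a critical point of $F^1$, therefore, all $c_j$ vanish and $u$ solves \eqref{P}.

We normalize by setting $\widetilde F^t(\gamma)=h\varepsilon^{-1}F^t(r\gamma)$. The following estimate is proved in Section \ref{s7}.

\begin{proposition}\label{exp}
For $\gamma\in\Gamma$ and all $\zeta$,
\[
|(\widetilde F^0)'(\gamma)[\zeta]-\Phi'(\gamma)[\zeta]|\le o(1)\|\zeta\|_{**}.
\]
In case (i) the same holds for $\widetilde F^1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t3}]
\emph{Case (i).} Fix a small $\delta>0$, independent of $k$. Let $U=\{\xi\in E:\|\xi\|_*\le\delta\}$ and
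\[
\Psi(g,\xi)=\widetilde F^1(g(e+\xi))-\tfrac12B(\xi,\xi).
\]
The function $\Phi$ is invariant under rotations. So Proposition \ref{exp} and \eqref{taylor} give $|\partial_\xi\Psi[\zeta]|\le\vartheta\|\zeta\|_{**}$ on $SO(N)\times U$, with $\vartheta=C\delta^2+o(1)$. By \eqref{inv}, $B$ is nondegenerate on $E$, and the set $U_0$ of Lemma \ref{saddle}, for the norm $\|\cdot\|_{**}$, lies in $\{\|\xi\|_*\le C\vartheta\}$. For small $\delta$ and large $k$ we have $C\vartheta<\delta$. Hence $(g,\xi)\mapsto\widetilde F^1(g(e+\xi))$ has a critical point in $SO(N)\times U$.

For small $\delta$, the vectors $\Theta(e+\xi)$ together with $E$ span $\R^{kN}$. Thus $(g,\xi)\mapsto g(e+\xi)$ is a submersion, and we have found a critical point of $F^1$. Since $\delta$ is arbitrary, we may let it tend to $0$ slowly with $k$.

\emph{Case (ii).} We have $\int W=Ck$. By \eqref{grad}, \eqref{ubound} and \eqref{W2}, $|F^1-F^0|\le C\int|V_2|W^2=o(k\varepsilon)$, that is, $\widetilde F^1-\widetilde F^0=o(1)$. Integrating Proposition \ref{exp} we get, uniformly for $|\rho-1|\le\frac1{10}$,
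\[
\widetilde F^1(\rho e)=\text{const}+2\pi\Big(\frac{\rho^{-m}}m-\frac{\rho^{-\alpha}}\alpha\Big)+o(1).
\]
Since $m<\alpha$, the bracket has a strict maximum at $\rho=1$. So the left side has a local maximum at some $\rho_k\to1$. By uniqueness in Proposition \ref{red}, $F^1$ is invariant under $O(N)$ and under dihedral relabelling. Its gradient at $r\rho_ke$ is therefore a multiple of $e$, and so it vanishes.

In both cases, \eqref{ubound} and \eqref{W1} give $J(u)=(\frac12-\frac1{p+1})\int u^{p+1}=k(A+o(1))$. The solution is not radial, because $u(q_j)\to w(0)$ while $u=o(1)$ at distance $d/10$ from $q_j$.
\end{proof}

\section{A linking argument and the proof of Theorem \ref{t2}}\label{s6}

In this section $0<s\le1$ and $V$ satisfies the hypotheses of Theorem \ref{t2}. The notation of Sections \ref{s3}--\ref{s5} is not used. For $q\in(\R^N)^k$ and $t\in\R^k$ put
\[
W_{q,t}=\sum_jt_jw_{q_j},\qquad W_q=\sum_jw_{q_j}.
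\]
We call $q$ \emph{circular of radius $\rho$} if $|q_1'|=\dots=|q_k'|=\rho$ and $q_1''=\dots=q_k''$.

\begin{lemma}\label{upper}
There is a sequence $0\le\eta_k\to0$ with the following property for large $k$. Let $t\in[0,\infty)^k$, and let $q$ be circular of radius $\rho\ge k$, with coincident points allowed. Then
\begin{itemize}
\item[(a)] $J(W_{q,t})\le kA+\eta_k$;
\item[(b)] $J(W_{q,t})<kA$ if $\rho\le2k$;
\item[(c)] $J(W_{q,t})\le kA+Ck\tau(|q_1|)$, where $\tau(R)=R^{-1}+\sup_{|x|\ge R/2}|Q|$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with an inequality of Bahri and Coron \cite{BC}. Let $u=W_{q,t}\ne0$ and $\nu_j=t_jw_{q_j}/u$. Then $\sum\nu_j=1$ and $\|u\|^2=\sum_j\int\nu_ju^2w_{q_j}^{p-1}$. With $c_p=\frac12-\frac1{p+1}$, Young's inequality gives
\[
J_\infty(u)=\sum_j\int\nu_j\Big(\frac{u^2w_{q_j}^{p-1}}2-\frac{u^{p+1}}{p+1}\Big)\le kA-c_p\sum_j\int(1-\nu_j)w_{q_j}^{p+1}.
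\]
If $i\ne j$ and $t_i\ge t_j$, then $1-\nu_j\ge c\,w(1+|q_i-q_j|)$ on $B_1(q_j)$. Among the $k$ pairs of consecutive points on the circle, at least $k/2$ are at distance at most $4\pi\rho/k$, and each point belongs to two pairs. Hence
\begin{equation}\label{BCi}
J_\infty(W_{q,t})\le kA-ck\,w(1+4\pi\rho/k)\qquad\text{for all }t\in[0,\infty)^k .
\end{equation}

Let $R=|q_1|\ge k$. Since $(\sum t_j)^2\le Ck\int u^2$, we have
\[
\int_{|x|\le R/2}u^2\le CkR^Nw(R/2)^2\|u\|^2\le CR^{-1}\|u\|^2 .
\]
Thus $\int Qu^2\le(\Lambda-1)\|u\|^2$ with $\Lambda=1+C\tau(R)$, and so $J(u)\le\Lambda^{\frac{p+1}{p-1}}J_\infty(\Lambda^{-\frac1{p-1}}u)$. By \eqref{BCi},
\[
J(u)-kA\le Ck\tau(R)-ck\,w(1+4\pi\rho/k).
\]
This gives (b) and (c). For (a), note that $\tau(R)\le\tau(\rho)$.

If $s<1$, put $y=k\rho^{-\alpha/(\alpha+1)}$. The right side is at most $o(1)y-cy^{\alpha+1}$, whose supremum over $y>0$ tends to $0$.

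If $s=1$, we use $w(x)\ge ce^{-2|x|}$. For $\rho\le k\log k/(16\pi)$, the right side is at most $o(\log k)-c\sqrt k<0$. For larger $\rho$ we have $k\tau(\rho)=o(1)$.
\end{proof}

Let $\mathcal C$ be the space of ordered $k$-tuples of distinct points of $\R^N$. In the next lemma it is essential that $\beta$ and $c_0$ do not depend on $k$.

\begin{lemma}\label{lower}
There are $\beta,c_0>0$ with the following property. Let $k\ge2$, and let $K\subset\mathcal C$ be a compact set of configurations which avoid the origin. For every sufficiently large $\lambda$ there is $\delta>0$ such that
\[
J(u)\ge kA+\delta+c_0\|u-W_y\|^2
\]
whenever $y\in\lambda K$, $\|u-W_y\|\le\beta$, and $\langle u,w_{y_j}\rangle=\|w\|^2$, $\langle u,\nabla w_{y_j}\rangle=0$ for all $j$.
\end{lemma}

\begin{proof}
Here $k$ and $K$ are fixed, and $o(\cdot)$, $O(\cdot)$ refer to $\lambda\to\infty$. Write $W=W_y$, and take $c_1\le\inf V\le 1$ in \eqref{coer}. We claim that for large $\lambda$ and all $\varphi\in H^s$,
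\begin{equation}\label{coer2}
J''(W)[\varphi,\varphi]+C_1\sum_j\big(\langle\varphi,w_{y_j}\rangle^2+|\langle\varphi,\nabla w_{y_j}\rangle|^2\big)\ge\frac{c_1}2\|\varphi\|^2 .
\end{equation}
Take any sequence with $\lambda\to\infty$ and $\|\varphi\|=1$. Along a subsequence, $\varphi\rightharpoonup\psi_0$ and $\varphi(\cdot+y_j)\rightharpoonup\psi_j$, with $\sum_{j=0}^k\|\psi_j\|^2\le1$. Moreover, $\int Q\varphi^2\to\int Q\psi_0^2$ and $\int W^{p-1}\varphi^2\to\sum_{j\ge1}\int w^{p-1}\psi_j^2$. By \eqref{coer}, the limit of the left side of \eqref{coer2} is at least
\[
1-\sum_{j=0}^k\|\psi_j\|^2+c_1\sum_{j=0}^k\|\psi_j\|^2\ge c_1 .
\]
This proves the claim.

Choose $\sigma>0$ such that all $|y_j|$ and $|y_i-y_j|$, $i\ne j$, are at least $2\sigma\lambda$ on $\lambda K$. Put
\[
\epsilon=w(\sigma\lambda),\qquad\mu=\int_{|x|\ge\sigma\lambda}QW^2 .
\]
The lower bound on $Q$ gives $\mu>0$ and $\epsilon=o(\mu)$, uniformly in $y$. At each point, all but one of the functions $w_{y_j}$ are at most $\epsilon$; on $|x|\le\sigma\lambda$ all of them are. Since $w\in L^1$, the quantities
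\[
\int\Big(W^{p+1}-\sum_jw_{y_j}^{p+1}\Big),\quad\int\Big(W^p-\sum_jw_{y_j}^p\Big)^2,\quad\int_{|x|\le\sigma\lambda}W^2,\quad\int w_{y_i}w_{y_j}\ \ (i\ne j)
\]
are $O(\epsilon)$. Hence $J(W)\ge kA+\mu/2-o(\mu)$, and $\|J'(W)\|^2=o(\mu)$ because $Q\to0$. For $\varphi=u-W$, the scalar products in \eqref{coer2} are $O(\epsilon)$.

For large $\lambda$ we have $W\le2w(0)$. So the remainder in the second-order Taylor expansion of $J$ at $W$ is at most $C\|\varphi\|^{\min\{3,p+1\}}$ for $\|\varphi\|\le1$, with $C$ independent of $k$. Choosing $\beta$ small, we obtain $J(u)\ge kA+\mu/4+\frac{c_1}8\|\varphi\|^2$.
\end{proof}

From now on $k$ is an odd prime, and homology has coefficients in $\mathbb F_k$. The symmetric group $\mathfrak S_k$ and its cyclic subgroup $\Z_k$ act freely on $\mathcal C$. We use the following theorem of F.~Cohen \cite{C}; see \cite[Section 1]{BLZ} for this formulation:
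\begin{equation}\label{cohen}
H^i(B\Z_k;\mathbb F_k)\longrightarrow H^i(\mathcal C/\Z_k;\mathbb F_k)\quad\text{is injective for }i\le(k-1)(N-1).
\end{equation}
Let $\mathcal M=(\mathcal C\times\R^k)/\mathfrak S_k$. Let $\Sigma\subset\mathcal M$ consist of the classes $[q,t]$ with $q$ circular. It is a closed submanifold of dimension $n=2k+N-1$. For $K\subset\mathcal C$, let $K_\lambda$ be the image of $\lambda K\times\{(1,\dots,1)\}$ in $\mathcal M$.

\begin{lemma}\label{top}
The manifold $\Sigma$ is orientable. There is a compact $\mathfrak S_k$-invariant set $K\subset\mathcal C$ of configurations avoiding the origin such that, for every $\lambda>0$, the class $[\Sigma]\in H_n(\mathcal M,\mathcal M\setminus K_\lambda)$ is nonzero.
\end{lemma}

\begin{proof}
Let $\mathcal W=(\R^k/\text{diagonal})^{N-1}$. As a representation of $\Z_k$, it is a sum of nontrivial complex lines. So its Euler class in $H^{(k-1)(N-1)}(B\Z_k;\mathbb F_k)$ is nonzero. By \eqref{cohen}, the associated bundle over $\mathcal C/\Z_k$ has nonzero Euler class. Since the coefficients form a field, this class is nonzero on some compact set $K/\Z_k$. This property survives enlarging, translating and dilating $K$. We may thus take $K$ to be $\mathfrak S_k$-invariant and to avoid the origin.

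Let $\widetilde{\mathcal M}=(\mathcal C\times\R^k)/\Z_k$, which is oriented because $k$ is odd. Let $\widetilde\Sigma$ and $\widetilde K_\lambda$ be the preimages in it of $\Sigma$ and $K_\lambda$. The map $(q,t)\mapsto(|q_j'|^2,q_j'')_j$ defines a section of the bundle with fibre $\mathcal W$. It vanishes exactly on $\widetilde\Sigma$, and it does so transversally, since $q_j'\ne0$ there. The duality isomorphism
\[
\check H^{(k-1)(N-1)}(\widetilde K_\lambda)\cong H_n(\widetilde{\mathcal M},\widetilde{\mathcal M}\setminus\widetilde K_\lambda)
\]
sends the Euler class to $\pm[\widetilde\Sigma]$. Hence $[\widetilde\Sigma]\ne0$.

A transposition multiplies the orientation of $\mathcal C\times\R^k$ by $(-1)^{N+1}$, and that of $\mathcal W$ by $(-1)^{N-1}$. It therefore preserves the orientation of the zero set, which descends to $\Sigma$. The transfer of the finite covering $\widetilde{\mathcal M}\to\mathcal M$ sends $[\Sigma]$ to $[\widetilde\Sigma]$. So $[\Sigma]\ne0$.
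\end{proof}

\begin{proposition}\label{PS}
For every large prime $k$, the functional $J$ has a Palais--Smale sequence at some level in $(kA,kA+\eta_k]$.
\end{proposition}

\begin{proof}
\emph{Step 1: locating the bumps.} For $u\in H^s$ let $f_u(x)=\langle u,w_x\rangle/\|w\|^2$. Since $w\in H^{2+2s}$, we have $\|f_u\|_{C^2}\le C\|u\|$, and $f_u$ tends to $0$ at infinity together with two derivatives. The function $f_w$ is positive, and it attains its maximum $1$ only at the origin, where its Hessian is negative definite. Fix $r_0,\theta\in(0,\frac14)$ such that $\nabla^2f_w\le-2\theta I$ on $B_{r_0}$ and $f_w\le1-4\theta$ outside $B_{r_0}$. Decrease $\beta$ so that $\|\varphi\|\le\beta$ implies $\|f_\varphi\|_{C^2}\le\theta/2$. These choices do not depend on $k$.

Now fix a large prime $k$, so that $\eta_k\le c_0\beta^2/4$ and $\eta_{k-1}<A$. Take $K$ from Lemma \ref{top}, and let $\lambda$ be large. Suppose that $y\in\lambda K$ and $\|u-W_y\|<\beta$. Then $f_u$ is strictly concave on each $B_{r_0}(y_j)$, $f_u(y_j)\ge1-\theta$, and $f_u\le1-3\theta$ outside these balls. So $f_u$ has exactly $k$ critical points $x_1(u),\dots,x_k(u)$ with value greater than $1-2\theta$. The formula
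\[
\pi(u)=\big[(x_j(u))_j,\ (f_u(x_j(u)))_j\big]\in\mathcal M
\]
defines a continuous map on the open set of all such $u$. Let $\mathcal U$ be the open subset on which also $\|u-W_{x(u)}\|<\beta$. Put
\[
Y=\{J\le kA+c_0\beta^2/4\},\qquad\mathcal Z=\{u\in Y\cap\mathcal U:\ \pi(u)\in K_\lambda\}.
\]
By Lemma \ref{lower}, on $\mathcal Z$ we have $J\ge kA+\delta$ and $\|u-W_{x(u)}\|\le\beta/2$. The second inequality and the compactness of $K$ show that $\mathcal Z$ is closed in $H^s$. We may assume that $\delta\le c_0\beta^2/4$. Then $Y_0=\{J<kA+\delta/2\}$ is contained in $Y\setminus\mathcal Z$. By excision we get a homomorphism
\[
\Pi:\ H_n(Y,Y_0)\to H_n(Y,Y\setminus\mathcal Z)\cong H_n(Y\cap\mathcal U,(Y\cap\mathcal U)\setminus\mathcal Z)\xrightarrow{\ \pi_*\ }H_n(\mathcal M,\mathcal M\setminus K_\lambda).
\]

\emph{Step 2: the cycle.} Let $\Sigma^+$ be the open subset of $\Sigma$ on which the radius exceeds $k$ and all $t_j>0$. Define $\iota[q,t]=W_{q,t}$. By Lemma \ref{upper}(a), $\iota$ maps $\Sigma^+$ into $Y$. We claim that
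\[
P=\{\sigma\in\Sigma^+:\ J(\iota\sigma)\ge kA+\delta/2\}
\]
is compact. On $P$ the radius is at least $2k$ and $q$ is bounded, by Lemma \ref{upper}(b),(c). Also $t$ is bounded, because $J(W_{q,t})\to-\infty$ as $|t|\to\infty$. At a limit point no $t_j$ can vanish and no two centres can coincide, since otherwise Lemma \ref{upper}(a) would give $J\le(k-1)A+\eta_{k-1}<kA$. This proves the claim. Let $\mathfrak c\in H_n(Y,Y_0)$ be the image under $\iota$ of the fundamental class of $(\Sigma^+,\Sigma^+\setminus P)$.

\emph{Step 3: $\Pi\mathfrak c=[\Sigma]$ for large $\lambda$.} Give $\mathcal M$ the quotient of the Euclidean distance. Choose $\vartheta=\vartheta(k)\in(0,\frac14)$ such that $\|W_{q,t}-W_y\|\le\beta/4$ whenever $(q,t)$ is within $2\vartheta$ of $(y,(1,\dots,1))$. Put
\[
\mathcal O=\{\sigma\in\Sigma:\operatorname{dist}(\sigma,K_\lambda)<2\vartheta\},\qquad\mathcal O_1=\{\sigma\in\Sigma:\operatorname{dist}(\sigma,K_\lambda)\le\vartheta\}.
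\]
For $u=W_{q,t}$ we have $f_u=\sum_jt_jf_w(\cdot-q_j)$. Hence, as $\lambda\to\infty$, $\operatorname{dist}(\pi\iota\sigma,\sigma)\to0$ uniformly on $\mathcal O$. For large $\lambda$ we also have $\mathcal O\subset\Sigma^+$ and $\iota(\mathcal O)\subset\mathcal U$.

Next let $[q,t]\in\Sigma^+$ and $u=W_{q,t}\in\mathcal Z$, with $x(u)=y\in\lambda K$. Then $\max f_u=1$, so all $t_i\le1$. Since $f_u(y_j)=1$, each $y_j$ has a point $q_i$ with $f_w(y_j-q_i)\ge1/k$. The points $y_j$ are far apart, so this matching is a bijection. After relabelling, $t_jf_w(y_j-q_j)\to1$ as $\lambda\to\infty$, which forces $t_j\to1$ and $q_j-y_j\to0$. Thus $\iota^{-1}(\mathcal Z)\subset\mathcal O_1$ for large $\lambda$.

The fundamental classes of $(\Sigma^+,\Sigma^+\setminus P)$ and of $(\mathcal O,\mathcal O\setminus\mathcal O_1)$ have the same image in $H_n(\Sigma^+,\Sigma^+\setminus\iota^{-1}\mathcal Z)$. So $\Pi\mathfrak c$ is the image of the second one under $\pi\iota$. Moving along segments shorter than $\vartheta$, we deform $\pi\iota$ into the inclusion through maps $(\mathcal O,\mathcal O\setminus\mathcal O_1)\to(\mathcal M,\mathcal M\setminus K_\lambda)$. Hence $\Pi\mathfrak c=[\Sigma]$, and $\mathfrak c\ne0$ by Lemma \ref{top}.

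\emph{Step 4: conclusion.} The class $\mathfrak c$ is carried by $\{J\le kA+\eta_k\}$. Suppose that there is no Palais--Smale sequence at any level in $[kA+\delta/4,kA+\eta_k]$. Then the deformation lemma moves this set into $Y_0$ without increasing $J$. This gives $\mathfrak c=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $b_k$ be the level given by Proposition \ref{PS}. We use the standard decomposition of Palais--Smale sequences \cite{BeC}, \cite[Chapter 8]{Wi}, which is obtained in the same way for all $s\le1$. The sequence is bounded, and a weak limit $u_k$ is a critical point of $J$. By the Brezis--Lieb lemma, subtracting $u_k$ leaves a Palais--Smale sequence for $J_\infty$ at level $b_k-J(u_k)$. Unless this sequence tends to $0$, Lions' lemma gives translates converging weakly to a solution of \eqref{lim}, which we subtract in turn. Each step removes at least the energy $A$. Thus
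\[
b_k=J(u_k)+\sum_{i=1}^\ell J_\infty(v_i),
\]
where $\ell\ge0$ and each $v_i$ solves \eqref{lim}.

Every $v_i$ is a translate of $w$: by \cite{GNN,K} if $s=1$, and by hypothesis if $s<1$. Hence $J(u_k)\in A\Z+(0,\eta_k]$. For large $k$ this implies $u_k\ne0$. Since $\eta_k\to0$, the numbers $J(u_k)$ take infinitely many values.
\end{proof}

\section{Appendix: Expansion of the reduced energy}\label{s7}

We return to the notation of Sections \ref{s3}--\ref{s5} and prove Proposition \ref{exp}. Let
\[
H(q)=\frac{ab}2\sum_j|q_j|^{-m}-\kappa M^2\sum_{i<j}|q_i-q_j|^{-\alpha}.
\]
By \eqref{bal}, $h\varepsilon^{-1}H(r\gamma)$ equals $\Phi(\gamma)$, apart from the terms with $|i-j|=k/2$, whose derivative is $O(k^{-\alpha})\|\zeta\|_{**}$. It is therefore enough to show that
\begin{equation}\label{goal}
\sum_j\zeta_j\cdot\nabla_{q_j}(F^t-H)=o(d^{-\alpha-1})\|\zeta\|_{**}
\end{equation}
for $t=0$, and for $t=1$ in case (i). We shall use the relation $r^{-m-1}\asymp hd^{-\alpha-1}$ and the estimate
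\begin{equation}\label{sum}
\sum_{i\ne j}\frac{|\zeta_i-\zeta_j|}{|q_i-q_j|^\alpha}\le Cd^{-\alpha}\sum_{n\ge1}n^{1-\alpha}\sum_j|\zeta_{j+1}-\zeta_j|\le Cd^{-\alpha}\|\zeta\|_{**}.
\end{equation}
In Steps 1--4 we take $t=0$ and write $Q$ for $Q^0$, which is Lipschitz.

\medskip\noindent\emph{Step 1: a vector field.} Let $\eta$ be smooth and nondecreasing, with $\eta=0$ on $[0,\frac1{20}]$ and $\eta=1$ on $[\frac1{10},\infty)$. Put
\[
\psi_j=(1+|x-q_j|)^{-\alpha}\prod_{i\ne j}\eta\Big(\frac{|x-q_i|}d\Big),\qquad\psi=\sum_j\psi_j,\qquad\chi_j=\frac{\psi_j}\psi,\qquad X=\sum_j\chi_j\zeta_j .
\]
By \eqref{sep} and \eqref{W1}, $\psi\asymp W$ and $\chi_j\le CW_j/W$. On $B_{d/20}(q_j)$ we have $\chi_j=1$ and $X=\zeta_j$. On the complement $\Omega$ of these balls,
\[
\nabla X=\psi^{-2}\sum_{i\ne j}\psi_i\,(\zeta_j-\zeta_i)\otimes\nabla\psi_j,\qquad|\nabla\psi_j|\le Cd^{-1}W_j .
\]
For $i\ne j$ we have $\int_\Omega W_iW_j\le Cd^{-2s}|q_i-q_j|^{-\alpha}$. So \eqref{sum} gives
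\begin{equation}\label{DX}
\int|\nabla X|W^2\le Cd^{-\alpha-1-2s}\|\zeta\|_{**}.
\end{equation}

\medskip\noindent\emph{Step 2: an exact identity.} Let $f=u_+^p-Qu+\sum_jc_j\cdot Z_j$. Then $u=G*f$ and $|f|\le CW$. If $u\in H^\sigma$ with $0\le\sigma\le1$, then $f\in H^\sigma$ and so $u\in H^{\sigma+2s}$. Hence $u,f\in H^1$. Since $X=\zeta_j$ on the support of $Z_j$, formula \eqref{grad} gives
\begin{align}
\sum_j\zeta_j\cdot\nabla_{q_j}F^0={}&-\int(f+Qu-u_+^p)\,X\cdot\nabla u\notag\\
={}&-\frac12\iint f(x)f(y)\,(X(x)-X(y))\cdot\nabla G(x-y)\,dx\,dy\label{id}\\
&+\frac12\int u^2X\cdot\nabla Q+\int\Big(\frac{Qu^2}2-\frac{u_+^{p+1}}{p+1}\Big)\operatorname{div}X .\notag
\end{align}
To justify the double integral, replace $G$ by $\min\{G,L\}$, use that its gradient is odd, and let $L\to\infty$ with the help of Lemma \ref{kernel}(a). The last integral in \eqref{id} is negligible by \eqref{DX}.

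\medskip\noindent\emph{Step 3: the interaction.} First let $|x-y|\le d/40$. If a point $\bar x$ of the segment $[x,y]$ lies in $\Omega$, then $W(x)+W(y)\le CW(\bar x)$. Writing $X(x)-X(y)$ as an integral over this segment, we bound this part of the double integral by
\[
C\,\big\||x||\nabla G|\big\|_{L^1}\int|\nabla X|W^2,
\]
which is negligible by \eqref{DX}.

For the remaining part, put $f_j=\chi_jf$ and $\mathcal K=1_{\{|x|>d/40\}}\nabla G$. Then $|f_j|\le CW_j$, $f_j(\cdot+q_j)\to w^p$ locally uniformly, and $\|\mathcal K\|_{L^1}\le Cd^{-1-2s}$. Since $X(x)-X(y)=\sum_{i,j}\chi_j(x)\chi_i(y)(\zeta_j-\zeta_i)$, this part equals
\[
-\frac12\sum_{i\ne j}(\zeta_j-\zeta_i)\cdot I_{ji},\qquad I_{ji}=\iint f_j(x)f_i(y)\,\mathcal K(x-y)\,dx\,dy .
\]
Let $L=|q_i-q_j|\ge d/3$. Where $|x-y|<L/4$, one of $|x-q_j|$ and $|y-q_i|$ is at least $L/4$. This region contributes at most $CL^{-\alpha}\|w\|_{L^1}\|\mathcal K\|_{L^1}$ to $I_{ji}$. Where $|x-y|\ge L/4$, we have $\mathcal K=\nabla G=O(L^{-\alpha-1})$, and we apply dominated convergence with Lemma \ref{kernel}(a). Altogether,
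\[
I_{ji}=-\alpha\kappa M^2\frac{q_j-q_i}{L^{\alpha+2}}+o(d^{-1}L^{-\alpha}).
\]
By \eqref{sum}, the double integral term in \eqref{id} is therefore the derivative of $-\kappa M^2\sum_{i<j}|q_i-q_j|^{-\alpha}$ in the direction $\zeta$, up to $o(d^{-\alpha-1})\|\zeta\|_{**}$.

\medskip\noindent\emph{Step 4: the potential.} We have $\chi_ju^2\le CW_jW$ and $|\nabla Q|\le C(1+|x|)^{-m-1}$. By \eqref{W2},
\[
\int_{|x|\le r/2}\chi_ju^2|\nabla Q|\le Cr^{-\alpha}\,\varepsilon\,r^{N-1}=o(r^{-m-1}).
\]
On $|x|\ge r/2$ we use $\nabla Q=\nabla(a|x|^{-m})+o(|x|^{-m-1})$ and dominated convergence. This gives
\[
\frac12\int\chi_ju^2\nabla Q=-\frac{mab}2\,\frac{q_j}{|q_j|^{m+2}}+o(r^{-m-1}).
\]
Multiplying by $\zeta_j$ and summing, we complete the proof of \eqref{goal} for $t=0$.

\medskip\noindent\emph{Step 5: the term $V_2$ in case (i).} Let $\omega=1+r/(1+|x|)$. For $|x|\ge r/2$ we have $V_2W=o(r^{-m-1})$. For $|x|\le r/2$, \eqref{W2} gives $|V_2|W\le o(\varepsilon)/(1+|x|)$. Hence $\|V_2u/\omega\|_\infty=o(r^{-m-1})$.

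The pair $(\partial_tu,\partial_tc)$ solves \eqref{L} with $U=u$ and $f=-V_2u$, and $\int\partial_tu\,Z_j=0$. By Lemma \ref{lin},
\[
\|\partial_tu/\omega\|_\infty+\max_j|\partial_tc_j|=o(r^{-m-1}).
\]
Since $\omega\le3$ on the support of $Z_j$, the first formula in \eqref{grad} gives $\partial_t\nabla_{q_j}F^t=o(r^{-m-1})$. Integrating over $t\in[0,1]$ proves \eqref{goal} for $t=1$. \qed

\end{document}
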